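\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short coupling proof for Brownian motion with jump boundary]{A short coupling proof for the spectral gap of Brownian motion with jump boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that Brownian motion on an interval with jump boundary admits an efficient coupling and that its spectral gap is the second Dirichlet eigenvalue, whatever the jump distribution. The proof repeats a single coupling step and applies optional stopping to a cosine. It covers all starting points and all jump distributions at once, with explicit bounds that depend on neither. We also shorten the proof that in any dimension the gap is continuous in the jump distribution, and we show that the coupling can be made Markovian.
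\end{abstract}
\maketitle

\section{Introduction and Notation}

A Brownian motion with jump boundary (BMJB) moves as a Brownian motion (BM) inside a bounded domain $D$. Each time it reaches $\partial D$, it restarts from an independent sample of a probability measure $\nu$ on $D$. Its law converges to equilibrium at an exponential rate $\gamma_1(\nu)$, the spectral gap. For $D=(a,b)$ this rate does not depend on $\nu$. It equals
\[
\lambda_1^D=\frac{2\pi^2}{(b-a)^2},
\]
the second Dirichlet eigenvalue of $-\frac12\frac{d^2}{dx^2}$.

For point masses this goes back to Grigorescu and Kang \cite{GK}. The general case is due to Leung, Li and Rakesh \cite{LLR}, who showed by Fourier analysis that all eigenvalues of the generator are real and relied on the spectral theory of Ben-Ari and Pinsky \cite{BaP1,BaP2}. Kolb and W\"ubker \cite{KW} introduced a probabilistic approach, and their main theorem adds that an efficient coupling exists. They first prove that $\gamma_1(\nu)$ is continuous in $\nu$, in order to reduce to compactly supported $\nu$. They then reduce to nearby starting points and run a coupling in several stages, in which one copy re-uses a jump location of the other. Ben-Ari, Panzo and Tripp \cite{BPT} adapted this scheme to random walks.

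The \textit{main} purpose of this note is a proof of the theorem of Kolb and W\"ubker which needs no spectral theory, neither of the two reductions, and no re-use of jumps. From \cite{KW} we keep the idea of steering the two copies, by parallel and mirrored moves, into positions symmetric about the midpoint, where they are easily coupled. The new ingredient is the way to get there. We apply the reflection coupling of \cite{LR} to the \textit{distances from the midpoint}, and if a jump intervenes we simply try again. One inequality (Lemma \ref{l:cos}) shows that the attempts together cost no more, in exponential moments, than one exit from an interval of half the length. The estimate never looks at where a jump lands, which explains why $\nu$ plays no role.

Sections \ref{s:upper} and \ref{s:main} contain the complete proof. The remaining sections are complements and are not used in it. Section \ref{s:cont} gives a short proof of the multi-dimensional continuity theorem, the other principal result of \cite{KW}. Section \ref{s:markov} makes the coupling Markovian, which answers the Brownian version of a question in \cite{BPT}.

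\subsection{Notation}
Let $\PP_x$ be the law of the process $X$ started at $x$. Write $\|\rho-\rho'\|_{TV}=\sup_A|\rho(A)-\rho'(A)|$ and
\[
\Delta(t)=\sup_{x,y\in D}\bigl\|\PP_x(X_t\in\cdot)-\PP_y(X_t\in\cdot)\bigr\|_{TV}.
\]
By the Markov property, $\|\PP_x(X_{t+s}\in\cdot)-\PP_y(X_t\in\cdot)\|_{TV}\le\Delta(t)$. So once $\Delta(t)\to0$, the laws of $X_t$ converge to a unique invariant distribution $\mu^\nu$, and their maximal distance from $\mu^\nu$ lies between $\Delta(t)/2$ and $\Delta(t)$. Hence
\begin{equation}\label{e:gap}
\gamma_1(\nu):=-\lim_{t\to\infty}\frac1t\log\sup_{x\in D}\|\PP_x(X_t\in\cdot)-\mu^\nu\|_{TV}
=-\lim_{t\to\infty}\frac1t\log\Delta(t).
\end{equation}

A \textit{coupling} specifies, for all $x,y\in D$, a joint law $\PP_{x,y}$ of two copies $X,Y$ of the process which start at $x,y$ and agree from a random time $\tau$ on. It satisfies
\begin{equation}\label{e:coupl}
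\Delta(t)\le\sup_{x,y}\PP_{x,y}(\tau>t).
\end{equation}
It is \textit{efficient} if the right side also has exponential rate $\gamma_1(\nu)$. The term comes from \cite{BK}; as in \cite{KW,BPT}, rates are compared on the logarithmic scale.

In dimension one, translation and Brownian scaling allow us to work with
\[
D=(-1,1),\qquad\lambda_1^D=\pi^2/2.
\]
Throughout, $B$ is a standard BM started at $0$, $\zeta_u$ is the exit time of $u+B$ from $(0,1)$, and $\sgn0=1$.

\section{An upper bound for the spectral gap}\label{s:upper}

We recall the \textit{symmetric coupling} of \cite{KW}. Two copies started at $u\in(0,1)$ and $-u$ move as $u+B_t$ and $-(u+B_t)$. At time $\zeta_u$ they either meet at $0$, or reach the boundary together and are sent to a common sample of $\nu$. Afterwards they move together. The following consequence is known; compare \cite{KW} and, for this form of the argument, \cite{BPT}.

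\begin{proposition}\label{p:upper}
For every $\nu$ and $t\ge0$ we have $\Delta(t)\ge e^{-\pi^2t/2}$.
\end{proposition}
\begin{proof}
Take $u=\frac12$. Before $\zeta_{1/2}$ the first copy is positive and the second is negative. Hence
\[
\Delta(t)\ge\PP_{1/2}(X_t>0)-\PP_{-1/2}(X_t>0)=\PP(\zeta_{1/2}>t)\ge\EE\bigl[\cos(\pi B_t);\zeta_{1/2}>t\bigr]=e^{-\pi^2t/2}.
\]
The last equality holds because the martingale $e^{\pi^2t/2}\cos(\pi B_t)$ vanishes at $\zeta_{1/2}$.
\end{proof}

\section{Rate of Convergence: A Direct Coupling}\label{s:main}

\begin{theorem}\label{t:main}
Let $\nu$ be any probability measure on $D=(a,b)$. Then
\begin{enumerate}
\item $\gamma_1(\nu)=\lambda_1^D$;
\item the BMJB admits an efficient coupling.
\end{enumerate}
More precisely, the coupling constructed below satisfies, for all $t>0$,
\begin{equation}\label{e:main}
e^{-\lambda_1^Dt}\le\Delta(t)\le\sup_{x,y\in D}\PP_{x,y}(\tau>t)\le e^2\,(1+\lambda_1^Dt)^2\,e^{-\lambda_1^Dt}.
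\end{equation}
\end{theorem}

\subsection{An auxiliary result}
Fix $0<k<\pi$ and put
\[
\lambda=\frac{k^2}2,\qquad K=\frac1{\cos(k/2)},\qquad w(z)=K\cos\bigl(k(z-\tfrac12)\bigr)\quad(0\le z\le1).
\]
The function $w$ is symmetric about $\frac12$ and increases from $w(0)=1$ to $w(\frac12)=K$.

\begin{lemma}\label{l:cos}
For $0<u<1$ we have $\EE[e^{\lambda\zeta_u}]\le K$. Moreover, if $0<u<v\le1-u$ and $\theta$ is the exit time of $U=u+B$ from $(0,v)$, then
\begin{equation}\label{e:key}
\EE\bigl[e^{\lambda\theta};U_\theta=0\bigr]+K\,\EE\bigl[e^{\lambda\theta};U_\theta=v\bigr]\le K.
\end{equation}
\end{lemma}
\begin{proof}
For any $0<u<v\le1$, the process $e^{\lambda t}w(U_t)$ stopped at $\theta$ is a positive martingale, since $\frac12w''=-\lambda w$. By Fatou's lemma,
\[
\EE\bigl[e^{\lambda\theta};U_\theta=0\bigr]+w(v)\,\EE\bigl[e^{\lambda\theta};U_\theta=v\bigr]\le w(u).
\]
The choice $v=1$ gives the first claim. If $u<v\le1-u$, then $w(u)\le w(v)$, and multiplication by $K/w(v)\ge1$ gives \eqref{e:key}.
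\end{proof}

\subsection{Construction of the coupling}\label{ss:constr}
Let $J_1,J_2,\dots$ and $J_1',J_2',\dots$ be independent samples of $\nu$, independent of $B$. Before the coupling time they serve as the successive jump locations of $X$ and of $Y$, respectively.

\begin{enumerate}
\item[a)] As long as $|X|\ne|Y|$, repeat the following \textit{round}. Let $x,y$ be the current positions and suppose $|x|>|y|$; otherwise exchange the roles of the copies. Measuring time and the increments of $B$ from the start of the round, let
\[
X_t=\sgn(x)\,(|x|+B_t),\qquad Y_t=\sgn(y)\,(|y|-B_t)
\]
until either $|X|=|Y|$ (\textit{success}), or $X$ reaches the boundary and jumps (\textit{failure}).
\item[b)] Once $|X|=|Y|$, either $X=Y$ already, or $X=-Y\neq0$ and we run the symmetric coupling of Section \ref{s:upper}. This stage ends at time $\tau$, and from then on $Y$ follows $X$.
\end{enumerate}

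Let us check the marginals. For the moment, let $Y$ keep its own jump locations also at and after $\tau$. Between its jumps, each copy follows the increments of a process $\int_0^t\epsilon_s\,dB_s$ with $\epsilon_s=\pm1$; put $\epsilon_s=1$ at times not covered by the two stages. The signs are predictable for the filtration of $B$ enlarged at time $0$ by all the $J_n$ and $J_n'$. By L\'evy's characterization the integral is a BM in that filtration, and hence independent of the jump locations. So each copy is a BMJB. In particular there are only finitely many jumps, and thus finitely many rounds, in bounded time.

At time $\tau$ the copies are either at the same interior point, or both about to jump to unused locations. Given the path of $B$ up to $\tau$ and the locations used before $\tau$, their futures therefore have the same law. So letting $Y$ follow $X$ from time $\tau$ on does not change the law of $Y$.

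\subsection{Analysis of the construction}
Consider a round with $|x|>|y|$, and put
\begin{equation}\label{e:uv}
u=\frac{|x|-|y|}2,\qquad v=1-\frac{|x|+|y|}2,\qquad U_t=u+B_t.
\end{equation}
The numbers $|x|+B_t$ and $|y|-B_t$ have a constant positive sum, and their difference is $2U_t$. Hence $|Y_t|<|X_t|$ while $U_t>0$, and in particular $Y$ does not reach the boundary. The round succeeds when $U$ hits $0$ and fails when $U$ hits $v$. Moreover,
\[
v-u=1-|x|>0,\qquad u+v=1-|y|\le1,
\]
so \eqref{e:key} applies to every round.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\sigma_n$ be the time spent in the first $n$ rounds, where rounds that are not needed take no time. We claim that
\[
\EE_{x,y}\bigl[e^{\lambda\sigma_n}\bigr]\le K\qquad\text{for all }x,y\in D.
\]
This is trivial if $n=0$ or $|x|=|y|$. Assume it for $n$, let $|x|\ne|y|$, and condition on the first round, including the jump if there is one. After a success no further time is spent. After a failure the construction starts afresh from some pair of points. The strong Markov property and \eqref{e:key} therefore give
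\[
\EE_{x,y}\bigl[e^{\lambda\sigma_{n+1}}\bigr]\le\EE\bigl[e^{\lambda\theta};U_\theta=0\bigr]+K\,\EE\bigl[e^{\lambda\theta};U_\theta=v\bigr]\le K,
\]
which proves the claim.

By monotone convergence, $\sigma=\lim_n\sigma_n$ satisfies $\EE_{x,y}[e^{\lambda\sigma}]\le K$. So stage a) ends at the finite time $\sigma$, after finitely many rounds. Given the past, stage b) takes either no time or a time distributed as some $\zeta_u$. By Lemma \ref{l:cos} we obtain $\EE_{x,y}[e^{\lambda\tau}]\le K^2$, and thus
\[
\PP_{x,y}(\tau>t)\le\frac{e^{-k^2t/2}}{\cos^2(k/2)}\qquad\text{for all }0<k<\pi.
\]
Choose $k=\pi(1-\delta)$ with $\delta=(1+\lambda_1^Dt)^{-1}$. Then $\cos(k/2)=\sin(\pi\delta/2)\ge\delta$ and $k^2t/2\ge(1-2\delta)\lambda_1^Dt\ge\lambda_1^Dt-2$. This is the last inequality in \eqref{e:main}. The other two are Proposition \ref{p:upper} and \eqref{e:coupl}. Assertions (1) and (2) follow from \eqref{e:main} and \eqref{e:gap}.
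\end{proof}

\section{Continuity of $\gamma_1(\nu)$}\label{s:cont}

In this section $D\subset\mathbb R^d$ is a bounded $C^{2,\alpha}$-domain. As in \cite{KW}, BM is replaced by a diffusion with uniformly elliptic generator $\frac12\sum a_{ij}\partial_{ij}+\sum b_i\partial_i$, whose coefficients are bounded and have bounded derivatives. Let $\mathcal P_t^\nu$ and $P_t^D$ be the semigroups of the process with jumps and of the killed diffusion. Both act on the space $\mathcal B$ of bounded Borel functions on $D$ with the supremum norm. We use two standard facts.
\begin{itemize}
\item For $t>0$ the operator $P_t^D$ has a density $p^D(t,x,y)$ which is continuous in $x$, and $p^D$ is bounded on $[t_0,\infty)\times D\times D$ for each $t_0>0$ (see \cite{Ar,F}).
\item On the bounded operators of a Banach space, the spectral radius is norm continuous at every compact operator (see \cite[Chapter IV, \S3]{Kato}).
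\end{itemize}

\begin{theorem}[\cite{KW}]
If $\nu_n,\nu$ are probability measures on $D$ and $\nu_n\to\nu$ weakly, then $\gamma_1(\nu_n)\to\gamma_1(\nu)$.
\end{theorem}

We follow the plan of \cite{KW}, which combines norm convergence of the semigroups with their compactness, due to Ben-Ari and Pinsky. Here both properties come from one estimate, and no densities of exit times are needed.

\begin{proof}
Let $T_1<T_2<\dots$ be the jump times for the jump distribution $\nu$. The variables $S_i=T_{i+1}-T_i$ are positive, i.i.d.\ and independent of $T_1$, with law $\PP_\nu(T_1\in\cdot)$. Thus
\[
\sup_x\PP_x(T_{N+1}\le1)\le r_N:=\PP(S_1+\dots+S_N\le1)\to0\qquad(N\to\infty).
\]

\textit{Step 1: $\eta(\varepsilon):=\sup_x\PP_x(\text{a jump occurs in }(1-\varepsilon,1])\to0$ as $\varepsilon\to0$.}
For $t>0$ and $\varepsilon<t/2$, the Markov property and the bound on $p^D$ give
\[
\sup_x\PP_x(t-\varepsilon<T_1\le t)\le C_t\int_D\PP_y(T_1\le\varepsilon)\,dy\to0\qquad(\varepsilon\to0).
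\]
In particular $S_1$ has no atoms, so $\omega(\varepsilon):=\sup_s\PP(s-\varepsilon<S_1\le s)\to0$. Each $T_i$ with $i\ge2$ contains $S_1$ as an independent summand. Hence
\[
\eta(\varepsilon)\le\sup_x\PP_x(1-\varepsilon<T_1\le1)+N\omega(\varepsilon)+r_N.
\]
Let $\varepsilon\to0$ and then $N\to\infty$.

\textit{Step 2: $\mathcal P_1^\nu$ is compact.}
The operator $P^D_{\varepsilon/2}$ is Hilbert--Schmidt on $L^2(D)$ and bounded from $L^2(D)$ to $\mathcal B$. So $P_\varepsilon^D$ is compact on $\mathcal B$. Now use $\|\mathcal P_1^\nu-\mathcal P_{1-\varepsilon}^\nu P_\varepsilon^D\|\le\eta(\varepsilon)$ and Step 1.

\textit{Step 3: $\|\mathcal P_1^{\nu_n}-\mathcal P_1^\nu\|\to0$.}
The densities $\int p^D(\varepsilon,x,\cdot)\,\nu_n(dx)$ converge pointwise and boundedly, hence in $L^1(D)$, to $\int p^D(\varepsilon,x,\cdot)\,\nu(dx)$. By maximal coupling at time $\varepsilon$, killed diffusions started from $\nu$ and $\nu_n$ can therefore be coupled so that both are alive at time $\varepsilon$ and agree from then on, except with a probability $\delta_n(\varepsilon)$ which tends to $\PP(S_1\le\varepsilon)$.

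Build the two processes with jumps from a common path up to $T_1$, followed by independent copies of this pair. They agree at time $1$ if none of the first $N$ pairs is exceptional, $T_{N+1}>1$, and no $T_i$ lies in $(1-\varepsilon,1]$. Thus
\[
\tfrac12\|\mathcal P_1^{\nu_n}-\mathcal P_1^\nu\|\le N\delta_n(\varepsilon)+r_N+\eta(\varepsilon).
\]
Let $n\to\infty$, then $\varepsilon\to0$, then $N\to\infty$.

Finally, let $Q_\nu$ be the operator induced by $\mathcal P_1^\nu$ on $\mathcal B$ modulo constants. Then $\Delta(m)\le\|Q_\nu^m\|\le2\Delta(m)$ for $m\in\mathbb N$, so by \eqref{e:gap} its spectral radius is $e^{-\gamma_1(\nu)}$. The same holds for each $\nu_n$. By Steps 2 and 3, $Q_\nu$ is compact and $Q_{\nu_n}\to Q_\nu$ in norm, so the spectral radii converge.
\end{proof}

\section{Markovian couplings}\label{s:markov}

We return to BMJB on $(-1,1)$. A coupling is \textit{Markovian} if $(X,Y)$, $X$ and $Y$ are all Markov processes in the filtration of the pair. For random walks with a non-degenerate jump distribution, \cite{BPT} asks how well such a coupling can perform. Our coupling falls short of being Markovian only because a round remembers the initial sign of the copy nearer to $0$. This memory can be removed.

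\begin{proposition}
For every $\nu$ there is a Markovian coupling satisfying \eqref{e:main}.
\end{proposition}
\begin{proof}
In a round with $|x|>|y|$, keep the stopping rule but let
\[
Y_t=y+B_t,\qquad X_t=\sgn(x)\,(|x|-M_t),\qquad M_t=\int_0^t\sgn(Y_s)\,dB_s.
\]
The marginals are checked as in Section \ref{ss:constr}. During the round $|X|>|Y|$ and $\sgn X=\sgn x$, so the rule of motion depends only on the current positions. Since every jump uses a fresh location, the coupling is Markovian. The duration $\theta$ of the round is finite, because $Y$ stays in $D$. It remains to prove the analogue of \eqref{e:key}.

Let $\ell$ be the local time of $Y$ at $0$, and let $u,v$ be as in \eqref{e:uv}. Up to the end of the round (before the jump, if any), Tanaka's formula gives
\[
U_t:=\frac{|X_t|-|Y_t|}2=u-M_t-\frac{\ell_t}2,\qquad V_t:=1-\frac{|X_t|+|Y_t|}2=v-\frac{\ell_t}2.
\]
Here $0\le U\le V\le1-U$, and $\ell$ grows only when $V=1-U$, which forces $U\le\frac12\le V$. In particular $V\ge\min(v,\frac12)>0$, so success ($U_\theta=0$) and failure ($U_\theta=V_\theta$) exclude each other.

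By It\^o's formula and the symmetry of $w$, the finite variation part of $H_t=e^{\lambda t}w(U_t)/w(V_t)$ is
\[
-\int_0^te^{\lambda s}\,\frac{w'(U_s)}{w(U_s)}\,d\ell_s,
\]
which is nonincreasing. So $H$ stopped at $\theta$ is a positive supermartingale with $H_0\le1$. On success $H_\theta\ge e^{\lambda\theta}/K$, and on failure $H_\theta=e^{\lambda\theta}$. Hence
\[
\EE[e^{\lambda\theta};\text{success}]+K\,\EE[e^{\lambda\theta};\text{failure}]\le K,
\]
and the proof of Theorem \ref{t:main} applies unchanged.
\end{proof}

\begin{remark}
There is a further reason to avoid re-using a jump location: doing so on an event that depends on the location can alter the marginal laws. Let $g(z)=1-z^2$, and let $N_t^X$ count the jumps of $X$ up to time $t$. Then $g(X_t)+t-N_t^X\int g\,d\nu$ is a martingale. So any coupling with $\tau<\infty$ and $N^Y-N^X$ bounded satisfies
\[
\lim_{t\to\infty}\EE_{x,y}\bigl[N_t^Y-N_t^X\bigr]=\frac{g(x)-g(y)}{\int g\,d\nu}.
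\]
In Section 5.2 of the arXiv version of \cite{KW}, as we read it, the final value of $N^Y-N^X$ is $0$ or $1$ and is determined by the driving BM and one sample of $\nu$. The left side is then affine in $\nu$, while for $|x|\ne|y|$ the right side is not. That construction thus appears to need a modification for general $\nu$. Point masses are not affected, and the theorem stated there holds in full by Theorem \ref{t:main}.
\end{remark}

\end{document}
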